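\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\odiam}{\overrightarrow{\mathrm{diam}}}
\DeclareMathOperator{\dist}{dist}

\title{A short proof of the Erd\H{o}s--Pach--Pollack--Tuza bound\\ for oriented diameter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Ai, Chen and Feng recently settled a conjecture of Cochran and Wang by showing that a bridgeless graph with $n$ vertices and minimum degree $\delta$ can be oriented so that its diameter is at most $3n/(\delta+1)+10^{17}$. We give a short proof of this theorem, with the constant $4\cdot10^6$ in place of $10^{17}$. The proof is deterministic, treats all $\delta\ge3$ alike, and needs no description of the nearly extremal graphs. It builds the orientation in steps, each of which loses an additive constant and leaves a choice between two directions. The main observation is that the directions in twenty consecutive steps can be chosen so that all twenty losses are recovered.
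\end{abstract}

\section{Introduction}

Graphs in this paper are finite and simple. We call a graph \emph{bridgeless} if it is connected and stays connected when any one edge is deleted. In an orientation $D$ of a graph, $\dist_D(u,v)$ denotes the least number of arcs on a directed path from $u$ to $v$. The orientation is \emph{strong} if all these distances are finite, and the largest of them is its \emph{diameter}. By a theorem of Robbins~\cite{Rob39}, every bridgeless graph $G$ has a strong orientation. The least diameter of such an orientation is the \emph{oriented diameter} $\odiam(G)$.

Erd\H{o}s, Pach, Pollack and Tuza~\cite{EPPT89} bounded the diameter of a connected graph with $n$ vertices and minimum degree $\delta\ge2$ by $3n/(\delta+1)-1$. Bau and Dankelmann~\cite{BD15} obtained the bound $11n/(\delta+1)+9$ for the oriented diameter, and showed that no coefficient below $3$ is possible. The coefficient was lowered to $7$ by Surmacs~\cite{Sur17} and to $6+\varepsilon$ by Cochran~\cite{Coc24}. Cochran and Wang~\cite{CW26} reached $(3+\varepsilon)n/(\delta-2)+C_\varepsilon$ for $\delta\ge3$ and large $n$, and conjectured the bound $3n/(\delta+1)+C$ with an absolute constant $C$. Ai, Chen and Feng~\cite{ACF26} proved the conjecture with $C=10^{17}$, and their argument yields $C=3.51\cdot10^{16}$.

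We give a simpler proof of their theorem, which also reduces the constant.

\begin{theorem}\label{thm:main}
If $G$ is a bridgeless graph with $n$ vertices and minimum degree $\delta$, then
\[
\odiam(G)\le\frac{3n}{\delta+1}+4\cdot10^{6}.
\]
\end{theorem}

Here is an outline. Put $d=\delta+1$. We enlarge a strongly oriented set $K$ step by step. One step attaches a \emph{ladder}, which consists of two edge-disjoint trails from a target vertex $x$ to $K$ and some short rungs between them. The two trails are directed so that they lead from $K$ to $x$ and back, and this can be done in two ways. If the step adds $m$ vertices to the closed neighbourhood of $K$, then either way increases the diameter by at most $3m/d+70$. The number of steps is unbounded, so the problem is to keep the terms $70$ from adding up.

In~\cite{ACF26} the corresponding term is absorbed within each step by a sharper count. This takes a reduction that removes nearly extremal subgraphs, a stability version of the count, a separate argument for $\delta=3$, and two probabilistic constructions for the part of the graph where the gain is too small. We use none of these, and recover the loss from the interaction between different steps. Targets are taken in order of decreasing distance from a fixed root, and each ladder has one end much closer to the root than its target. That end is then far from all earlier targets. A route that enters an earlier ladder at this end misses a long part of it, provided that the earlier ladder is suitably directed. We build twenty ladders before directing any of them, and then choose the directions so that every route makes such a saving.

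Most ingredients of a single step come from earlier work. Growing an oriented subgraph and finishing by the method of Chv\'atal and Thomassen~\cite{CT78} is the scheme of~\cite{BD15,Sur17,CW26,ACF26}. Our two trails are found by a truncated form of Suurballe's algorithm~\cite{Suu74}. From Ai, Chen and Feng~\cite{ACF26} we take the use of flow potentials as labels, the ideas of counting an extra vertex at a skipped label and of balancing the cycles formed by the two paths, and the routing through alternately directed rungs. From Cochran and Wang~\cite{CW26} we take the idea of counting one path together with those vertices of the other that are far from it. The new ingredients are the control of one end of each ladder and the delayed choice of directions. All lemmas are proved in full; we quote only Robbins' theorem and the radius theorem of~\cite{CT78}.

Section~\ref{sec:paths} constructs the two trails and counts their neighbours. Section~\ref{sec:ladder} orients one ladder, Section~\ref{sec:twenty} combines twenty of them, and Section~\ref{sec:completion} deduces Theorem~\ref{thm:main}.

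\section{Two edge-disjoint paths and their neighbours}\label{sec:paths}

Until the end of Section~\ref{sec:twenty}, $G$ is a bridgeless graph of minimum degree $\delta\ge3$, and $d=\delta+1\ge4$. Distances without a subscript are taken in $G$, and $N[X]$ and $N^2[X]$ are the sets of vertices within distance one and two of $X$ in $G$. A trail may repeat vertices but not edges, and $uPv$ is the part of a path $P$ between $u$ and $v$. We fix a \emph{root} $r\in V(G)$ and put
\[
h(v)=\dist(r,v).
\]
In this section and the next, $K$ is a set of vertices containing $r$, and $x$ is a vertex with $\dist(x,K)\ge3$.

\begin{lemma}\label{lem:paths}
There are edge-disjoint trails $\bar A$ and $\bar B$ from $x$ to vertices $a\in K$ and $b\in K$, respectively, and integer labels $\pi(v)$ for $v\in V(G)$, with the following properties. The trails meet $K$ only in their last vertices, and they consist of paths $A$ and $B$, each followed by one or two further edges. Let $H$ be obtained from $G$ by deleting these further edges and the vertices of $K$. Call an edge of $H$ \emph{short} if the labels of its ends differ by at most one, and \emph{long} otherwise. Then
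\begin{enumerate}[label=\textup{(\roman*)}]
\item the labels strictly increase along $A$ and along $B$, and every long edge lies on $A$ or $B$;
\item for every integer $j$, if both $A$ and $B$ have an edge from a label at most $j$ to a label greater than $j$, then one of these two edges is short;
\item at most eight vertices of $A\cup B$ lie in $N^2[K]$;
\item $h(a)\le h(x)-\dist(x,K)+4$.
\end{enumerate}
\end{lemma}

\begin{proof}
Follow a shortest path from $x$ to $r$ up to its first vertex $y$ in $N^2[K]$, and append a path $yza$ with $a\in K$. Call the resulting path $P$. Since $h(a)\le h(y)+2=h(x)-\dist(x,y)+2$ and $\dist(x,y)\ge\dist(x,K)-2$, we have (iv).

Define a weighted digraph $\Gamma$ on $V(G)$. An edge outside $P$ gives two opposite arcs of weight $1$. An edge of $P$ gives a single arc, pointing along $P$ towards $x$. This arc has weight $-1$, except that $az$ and $zy$ have weight $1$. Every arc $uv$ has weight at least $\dist(x,v)-\dist(x,u)$, so there is no cycle of negative weight. The set of vertices reachable from $x$ meets $P$ in an initial segment, so at most one edge of $G$ leaves this set. As $G$ is bridgeless, every vertex is reachable. Let $\pi(v)$ be the least weight of a directed path from $x$ to $v$. Then $\pi(x)=0$, the labels strictly increase along $xPy$, and
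\begin{equation}\label{eq:short}
|\pi(u)-\pi(v)|\le1\qquad\text{for every }uv\in E(G)\setminus E(P).
\end{equation}

Follow a directed path of least weight from $x$ to $r$, and stop at the first vertex $y'$ from which $K$ can be reached by at most two arcs of $\Gamma$. Call this initial part $Q$. Along each arc of $Q$ the label changes by the weight of the arc. Since $y'\ne x$, the choice of $y'$ shows that exactly two arcs are needed, say $y'z'$ and $z'b$, and that $z'\notin K\cup V(Q)$. The only arc that comes from $P$ and has its head in $N[K]$ is $az$. Hence the edges $y'z'$ and $z'b$ lie on neither $P$ nor $Q$.

Put $y^*=z$ if $Q$ uses the arc $zy$, and $y^*=y$ otherwise. Direct $xPy^*$ and $Q$ away from $x$, and cancel their common edges, which they traverse in opposite directions. The labels of the ends of a cancelled edge differ by one, and the label increases along every remaining arc. The remaining arcs therefore form an acyclic flow, which splits into a path $A$ from $x$ to $y^*$ and a path $B$ from $x$ to $y'$. Let $\bar A$ be $A$ followed by $y^*Pa$, and let $\bar B$ be $B$ followed by $y'z'b$. These are edge-disjoint trails, and (i) follows from~\eqref{eq:short}.

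In (ii) we have $0\le j<\min\{\pi(y^*),\pi(y')\}$. The path $Q$ reaches $y^*$ or $y'$ without having used $zy$, and its labels change by $\pm1$ at each step. So some arc of $Q$ other than $zy$ leads from label $j$ to label $j+1$. This arc does not come from $P$, and hence it is a short edge of $A$ or $B$.

For (iii), the vertices of $xPz$ in $N^2[K]$ are $y$ and $z$. If $v\ne y'$ is a vertex of $Q$ in $N^2[K]$, then a shortest path from $v$ to $K$ in $G$ is not a directed path of $\Gamma$. It must use $yz$ or $za$, so $v\in N[z]$. By~\eqref{eq:short}, every vertex of $A\cup B$ in $N^2[K]$ other than $y$ and $y'$ thus has a label within one of $\pi(z)$. Each of $A$ and $B$ has at most three such vertices.
\end{proof}

Part (i) has the following consequence:
\begin{equation}\label{eq:geodesic}
\text{$B$ is a shortest path in $H-E(A)$, and $A$ is a shortest path in $H-E(B)$.}
\end{equation}
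Indeed, between two consecutive visits to $B$, a path of $H-E(A)$ is either an edge of $B$ or consists of short edges. In the second case its length is at least the difference of the labels of its ends, and so at least their distance along $B$. The same argument applies to $A$.

Let $I_B$ be the set of vertices of $B$ whose distance from $A$ in $H$ is at least three, and define $I_A$ symmetrically. Put $m=|N[V(A)\cup V(B)]\setminus N[K]|$.

\begin{lemma}\label{lem:count}
The trails in Lemma~\ref{lem:paths} can be chosen so that
\[
|V(A)|+|I_B|\le\frac{3m}{d}+9\qquad\text{and}\qquad|V(B)|+|I_A|\le\frac{3m}{d}+9 .
\]
\end{lemma}

\begin{proof}
Both paths visit their common vertices in order of increasing labels. Two consecutive common vertices are joined by a \emph{branch} of $A$ and an \emph{opposite} branch of $B$. Exchanging two opposite branches preserves all assertions of Lemma~\ref{lem:paths}. Call a branch \emph{steep} if its first or last edge is long, and let $\alpha$ and $\beta$ be the numbers of steep branches of $A$ and $B$. Wherever exactly one of two opposite branches is steep, we may give it to either path. Doing so alternately, we obtain $|\alpha-\beta|\le1$. The rest of the proof is symmetric in $A$ and $B$, so we prove only the first inequality.

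For each steep branch of $A$, choose an end at which its edge is long, and let $w$ be the neighbour of this end on the opposite branch. Suppose that the chosen end is the first vertex of the branch and has label $j$; the other case is symmetric. By Lemma~\ref{lem:paths}(ii), applied to $j$ and $j+1$, the opposite branch begins with two short edges. Hence the label $\pi(w)=j+1$ does not occur on $A$, and all edges of $H$ at $w$ are short. It follows that $w$ has one or two neighbours on $A$ in $H$. Let $W$ be the set of these $\alpha$ vertices $w$. Then
\[
Y=V(A)\cup I_B\cup W
\]
is a disjoint union, and the vertices of $V(A)\cup W$ have distinct labels.

Consider the pairs $(v,z)$ with $v\in Y\setminus N^2[K]$ and $z\in N[v]$. There are at least $d(|Y|-8)$ of them, and at most $m$ vertices occur as $z$. In every such pair, $v=z$ or $vz\in E(H)$. Discard the pairs with $v\in W$ and $z\in V(A)$; there are at most $2\alpha$. Discard also the pairs in which $v$ is a common vertex and $vz$ is a long edge of $B$. There are at most $2\beta+1$ of these: two for each steep branch of $B$, and one for the edge after the last common vertex. We claim that each $z$ occurs in at most three remaining pairs $(v,z)$.
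\begin{itemize}
\item Suppose that $z\in V(A)$. Then $v\in V(A)$, and if $v\ne z$, then $vz$ is short or lies on $A$. So $v$ is $z$ or is next to $z$ on $A$.
\item Suppose that $z\notin V(A)$ and that $z$ has a neighbour on $A$ in $H$. Then $v\in V(A)\cup W$, and if $v\ne z$, then $vz$ is short. So $v$ has one of three labels, and its label determines it.
\item Otherwise $v\in V(B)$ and no edge at $z$ lies on $A$, so the claim follows from~\eqref{eq:geodesic}.
\end{itemize}
Therefore
\[
d\bigl(|V(A)|+|I_B|+\alpha-8\bigr)\le3m+2\alpha+2\beta+1\le3m+4\alpha+3 .
\]
Since $d\ge4$, the lemma follows.
\end{proof}

\section{Orienting one ladder}\label{sec:ladder}

We now add rungs to the two trails. The next proposition contains everything that we shall need about a single step.

\begin{proposition}\label{prop:ladder}
There is a subgraph $L$ of $G$, called a \emph{ladder from $K$ to $x$}, which contains $x$, has no edge inside $K$, and meets $K$ in vertices $a$ and $b$, possibly equal, with
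\[
h(a)\le h(x)-\dist(x,K)+4 .
\]
It has two \emph{admissible} orientations $D$, each with an \emph{entrance} $s$ and an \emph{exit} $t$, where $(s,t)=(a,b)$ in one and $(s,t)=(b,a)$ in the other. With
\[
S=V(L)\setminus K\qquad\text{and}\qquad c=\frac{3\,|N[K\cup S]\setminus N[K]|}{d}+70,
\]
the following hold for all $u,v\in S$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Both admissible orientations satisfy $\dist_D(u,t)\le c$, $\dist_D(s,v)\le c$ and
\[
\min\bigl\{\dist_D(u,v),\ \dist_D(u,t)+\dist_D(s,v)\bigr\}\le c .
\]
\item Some admissible orientation satisfies $\dist_D(u,v)\le c$.
\item Some admissible orientation satisfies $\dist_D(u,t)\le c-\dist(x,u)$, and some admissible orientation satisfies $\dist_D(s,v)\le c-\dist(x,v)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Take the trails of Lemma~\ref{lem:count}, and keep the notation of Section~\ref{sec:paths}.

\emph{Construction.} A \emph{rung} is a path of length at most two in $H$ that meets $A$ exactly in its first vertex and $B$ exactly in its last vertex. In particular, a common vertex is a rung of length zero. All edges of a rung are short, so its labels lie in an interval of three consecutive integers. Fix such an interval for every rung, and select a maximal family of rungs with pairwise disjoint intervals. The selected rungs are disjoint, and their ends occur in the same order on $A$ and on $B$. Let $L$ be the union of $\bar A$, $\bar B$ and the selected rungs. Note that $c\ge3m/d+70$.

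Direct the selected rungs alternately from $A$ to $B$ and from $B$ to $A$; for a rung of length zero the direction is only a designation. These directions are the same in both admissible orientations. Then direct one of $\bar A$ and $\bar B$ from $K$ to $x$, and the other from $x$ to $K$. Together they form a directed trail $T$ from the entrance to the exit.

A \emph{position} is an occurrence of a vertex on $\bar A$ or on $\bar B$. Thus a rung joins a position on $A$ to a position on $B$, even if it has length zero. A segment of $\bar A$ or $\bar B$ is a \emph{stub} if at most one of its inner positions is an end of a selected rung.

\emph{Lengths of stubs.} Every vertex $w\in V(B)\setminus I_B$ is at most six steps along $B$ from the end on $B$ of a selected rung. To see this, take a shortest path from $w$ to $A$ in $H$, and let $w'$ be its last vertex on $B$. This path has length at most two and uses no edge of $A$. By~\eqref{eq:geodesic}, $w$ and $w'$ are at most two steps apart on $B$. The part of the path between $A$ and $w'$ is a rung, and by maximality its interval meets the interval of a selected rung. The ends of these two rungs on $B$ have labels differing by at most four, so they are at most four steps apart.

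Consequently, the part of a stub of $\bar B$ that lies on $B$ has at most $7+13+7=27$ vertices outside $I_B$. Since $\bar B$ has at most two edges outside $B$, two disjoint stubs of $\bar B$ have total length at most $|I_B|+2\cdot26+2$. A route consisting of one segment of $\bar A$, at most two disjoint stubs of $\bar B$ and at most two rungs therefore has length at most
\begin{equation}\label{eq:route}
\bigl(|V(A)|+1\bigr)+\bigl(|I_B|+54\bigr)+4\le\frac{3m}{d}+68\le c-2,
\end{equation}
by Lemma~\ref{lem:count}. The same bound holds with $A$ and $B$ exchanged.

\emph{Routes between positions.} By symmetry, suppose that the entrance is $a$. Picture $x$ at the bottom and $K$ at the top, so that $\bar A$ is directed downwards and $\bar B$ upwards. Add two formal rungs of length zero: one at $x$, directed from $\bar A$ to $\bar B$, and one from the exit $b$ to the entrance $a$, which we call the \emph{jump}. We go from a position $p$ to a position $q$ as follows, using only selected and formal rungs.
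\begin{enumerate}[label=(\alph*)]
\item If $p$ and $q$ lie on the same trail and $p$ precedes or equals $q$ on $T$, follow that trail.
\item If $p$ lies on $\bar A$ and $q$ on $\bar B$, cross by the highest rung directed towards $\bar B$ whose ends are not above $p$ and $q$, respectively.
\item If $p$ lies on $\bar B$ and $q$ on $\bar A$, cross by the lowest rung directed towards $\bar A$ whose ends are not below $p$ and $q$, respectively.
\item If $p$ and $q$ lie on the same trail and $q$ precedes $p$, leave this trail by the first outgoing rung at or after $p$, follow the other trail, and return by the last incoming rung at or before $q$.
\end{enumerate}
The formal rungs ensure that these choices exist. In (b) and (c), one of the two segments travelled has no end of a rung of the chosen direction in its interior, since otherwise the next such rung would have been chosen. As the directions alternate, this segment is a stub. In (d), alternation likewise shows that the first and last segments are stubs, and they are disjoint. So~\eqref{eq:route} applies in every case. The jump is used at most once, and only in (c) or (d), that is, only if $q$ precedes $p$ on $T$.

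\emph{Routes between vertices.} Let $p$ be a position of $u$. If $u$ has none, then it is the middle vertex of a selected rung, and we let $p$ be the position to which this rung leads. Similarly, let $q$ be a position of $v$, or the position at which the rung through $v$ starts. These choices do not depend on the admissible orientation, and each costs at most one arc.

The routes from $p$ to the last position of $T$, from the first position of $T$ to $q$, and from $p$ to $q$ give (i); a route that uses the jump splits into a walk to $t$ and a walk from $s$. In one of the two orientations $p$ precedes or equals $q$ on $T$, which gives (ii). For (iii), direct the trail containing $p$ towards $K$. By Lemma~\ref{lem:count} this trail has at most $3m/d+10$ edges, and at least $\dist(x,u)-1$ of them lie between $x$ and $p$. Hence $\dist_D(u,t)\le3m/d+12-\dist(x,u)$. For $v$, direct the trail containing $q$ away from $K$ and argue in the same way.
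\end{proof}

\section{Extending a core by twenty ladders}\label{sec:twenty}

A \emph{core} is a set $K$ containing $r$, together with a strong orientation of $G[K]$. Put $R=20\cdot70=1400$, and call a vertex \emph{remote} from a set if its distance from that set is at least $R+4$.

Let $K_0$ be a core of diameter $\Delta$. For $i=1,2,\dots$, choose among the vertices remote from $K_{i-1}$ a vertex $x_i$ for which $h(x_i)$ is largest. Take a ladder $L_i$ from $K_{i-1}$ to $x_i$, with $a_i$, $S_i$ and $c_i$ as in Proposition~\ref{prop:ladder}, and put $K_i=K_{i-1}\cup S_i$. Stop after $k$ steps, as soon as $k=20$ or no vertex is remote from $K_k$. No ladder has been oriented yet. The ladders are edge-disjoint and have no edge inside $K_0$, so their orientations can be chosen independently.

If $i<j$, then $x_j$ was a candidate when $x_i$ was chosen, so $h(x_i)\ge h(x_j)\ge h(a_j)+R$. Hence
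\begin{equation}\label{eq:far}
\dist(x_i,a_j)\ge R\qquad\text{whenever }i<j .
\end{equation}

\begin{proposition}\label{prop:twenty}
Put $M=|N[K_k]\setminus N[K_0]|$. The orientation of $G[K_0]$ extends to a strong orientation of $G[K_k]$ of diameter at most $\Delta+3M/d+70k$. If $k=20$, then it extends to one of diameter at most $\Delta+3M/d$.
\end{proposition}

\begin{proof}
Suppose that each $L_i$ has an admissible orientation $D_i$, with entrance $s_i$ and exit $t_i$, and direct the remaining unoriented edges of $G[K_k]$ arbitrarily. We move an ordered pair of vertices of $K_k$ into $K_0$ in rounds numbered $k,k-1,\dots,1$. At the start of round $i$ both members of the current pair $(u,v)$ lie in $K_i$, and we proceed as follows.
\begin{itemize}
\item If $u,v\in S_i$ and $\dist_{D_i}(u,v)\le c_i$, we pay this distance and replace the pair by $(r,r)$. We say that the round \emph{closes} the pair.
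\item Otherwise, if $u\in S_i$, we replace $u$ by $t_i$ and pay $\dist_{D_i}(u,t_i)$; and if $v\in S_i$, we replace $v$ by $s_i$ and pay $\dist_{D_i}(s_i,v)$.
\end{itemize}
The outcome and the cost of round $i$ depend only on the current pair and on $D_i$. By Proposition~\ref{prop:ladder}(i), the cost is at most $c_i$. Concatenating the paths paid for, together with one path in $K_0$ if the pair is never closed, shows that the directed distance of the original pair is at most $\Delta$ plus the total cost. Since $\sum_ic_i=3M/d+70k$, the first assertion follows.

Now let $k=20$. Call round $i$ \emph{cheap} for a pair if it costs at most $c_i-R$. As $R=70k$, it suffices to choose the orientations so that every pair has a cheap round. We say that a round \emph{settles} a pair if it is cheap for the pair or closes it.

\emph{Settling one pair.} Suppose that the pair at the start of round $i$ is given and that we are free to choose $D_i$.
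\begin{enumerate}[label=(\alph*)]
\item If neither member lies in $S_i$, the round costs nothing. It is cheap, because Proposition~\ref{prop:ladder}(i) with $u=x_i$ gives $c_i\ge R$.
\item If both members lie in $S_i$, we can close the pair by Proposition~\ref{prop:ladder}(ii).
\item If exactly one member lies in $S_i$ and it equals $a_j$ for some $j>i$, we can make the round cheap by Proposition~\ref{prop:ladder}(iii) and~\eqref{eq:far}.
\item In the remaining case exactly one member lies in $S_i$, and we can choose $D_i$ so that this member is replaced by $a_i$.
\end{enumerate}
Before the pair is settled, case (d) occurs at most once for each member. Thus any one given pair can be settled within three consecutive rounds, by choosing the orientations of those three ladders.

\emph{Reducing to five pairs.} Choose $D_{20}$ with exit $a_{20}$. By (a) or (c), choose $D_{19}$ so that round $19$ is cheap for $(a_{20},r)$. This settles every pair $(u,v)$ with $v\notin S_{20}\cup S_{19}$. Indeed, either $u\notin S_{20}$ and round $20$ is cheap, or $u$ is replaced by $a_{20}$ and round $19$ costs the same as for $(a_{20},r)$. Symmetrically, choose $D_{18}$ with entrance $a_{18}$, and choose $D_{17}$ so that round $17$ is cheap for $(r,a_{18})$. This settles every pair whose first member lies outside $S_{18}\cup S_{17}$ at the start of round $18$.

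A pair that is not settled in these four rounds has therefore become $(t_i,s_j)$, where $i\in\{17,18\}$ and $j\in\{17,18,19,20\}$ are the rounds in which its members were last replaced. Moreover, $i=17$ or $j=17$, since round $17$ was not cheap. This leaves at most five pairs.

\emph{Settling the five pairs.} Choose $D_{16},D_{15},D_{14}$ to settle the first of them. Follow the second through these three rounds, and choose $D_{13},D_{12},D_{11}$ to settle it. Continue in this way, using $D_4,D_3,D_2$ for the fifth pair, and choose $D_1$ arbitrarily. Now every pair is settled before round $1$. A closed pair has become $(r,r)$, for which round $1$ is cheap by (a). So every pair has a cheap round, as required.
\end{proof}

\section{Completion of the orientation}\label{sec:completion}

The vertices outside the last core are handled by the radius theorem.

\begin{theorem}[Chv\'atal and Thomassen~\cite{CT78}]\label{thm:CT}
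Every bridgeless graph of radius $\rho$ has an orientation in which some vertex has directed distance at most $\rho^2+\rho$ to and from every vertex.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $\delta\le2$, then a strong orientation exists by Robbins' theorem, and its diameter is at most $n-1<3n/(\delta+1)$. So let $\delta\ge3$. Starting from the core $\{r\}$, apply Proposition~\ref{prop:twenty} repeatedly, up to and including the first application with $k<20$. This happens eventually, since every ladder enlarges the core. The values of $M$ count disjoint sets of vertices. We thus obtain a core $K$ of diameter at most $3n/d+19\cdot70$ such that every vertex is within distance $R+3=1403$ of $K$.

Contract $K$ to a vertex $o$, deleting loops and keeping parallel edges, and subdivide every edge at $o$ once. The result is a simple bridgeless graph of radius at most $1404$. By Theorem~\ref{thm:CT}, it has a strong orientation of diameter at most $2\cdot1404\cdot1405$. In a strong orientation the two halves of a subdivided edge point the same way, so this gives a direction to every edge of $G$ outside $G[K]$. Inside $K$ we keep the orientation of the core. A shortest directed path in the contracted graph visits $o$ at most once, and we replace this visit by a shortest directed path in $K$. Hence
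\[
\odiam(G)\le\frac{3n}{d}+19\cdot70+2\cdot1404\cdot1405=\frac{3n}{\delta+1}+3\,946\,570 . \qedhere
\]
\end{proof}

\section*{Artificial intelligence use declaration}

This paper, including its proofs, was written by Claude, an AI system made by Anthropic.

\end{document}
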